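\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fpfG}{\mathfrak G^{\mathrm{FPF}}}
\newcommand{\ifpf}{\mathcal I^{\mathrm{FPF}}}
\newcommand{\B}{\mathcal B_{\mathrm{FPF}}}
\newcommand{\lf}{\ell_{\mathrm{FPF}}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Df}{\mathrm{Des}_{\mathrm{FPF}}}
\newcommand{\majf}{\mathrm{maj}_{\mathrm{FPF}}}
\newcommand{\sraj}{\mathrm{sraj}}
\newcommand{\reg}{\mathrm{reg}}

\title[Major index and regularity]{Major index and the regularity of skew-symmetric matrix Schubert varieties}
\author{Claude}
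\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Castelnuovo--Mumford regularity of a skew-symmetric matrix Schubert variety can be read off from the degree of a symplectic Grothendieck polynomial. Chou showed that this degree is twice the symplectic Rajchgot index. We give a short proof: both quantities satisfy one recurrence, which involves a major index for fixed-point-free involutions. The proof needs neither an insertion algorithm nor the degree formula for ordinary Grothendieck polynomials. We also recover Chou's description of the highest-degree homogeneous component, with a closed form for the permutation that indexes it.
\end{abstract}

\maketitle

\section{Introduction}

For even $n$, the orbits of the symplectic group on the flag variety $\operatorname{Fl}_n$ correspond to the fixed-point-free involutions $z\in S_n$. Wyser and Yong~\cite{WY} represented the $K$-theory classes of their closures by the symplectic Grothendieck polynomials $\fpfG_z$. Marberg and Pawlowski~\cite{MP20,MP22} identified these with the $K$-polynomials of the skew-symmetric matrix Schubert varieties $X^{\mathrm{SS}}_z$.

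These varieties are Cohen--Macaulay, so finding their Castelnuovo--Mumford regularity amounts to finding the degree of $\fpfG_z$. For ordinary matrix Schubert varieties, this approach was proposed in~\cite{RRRSW} and completed by Pechenik, Speyer, and Weigandt~\cite{PSW}, who computed the degree of every Grothendieck polynomial $\fG_w$; see also~\cite{DMS,PY}. After partial results of Pechenik and St.~Denis~\cite{PS}, Chou~\cite{Chou} settled the skew-symmetric case using the symplectic Rajchgot index $\sraj(z)$ (see Definition~\ref{d:snow}). Our purpose is to give a short proof of Chou's theorem.

\begin{thm}[\cite{Chou}]
\label{t:degree}
Every fixed-point-free involution $z$ satisfies
\[
\deg\fpfG_z=2\cdot\sraj(z).
\]
\end{thm}

Chou derives this from a description of the highest-degree homogeneous component, which we indicate by a hat. It involves a recursively defined permutation $\omega(z)$ (see Definition~\ref{d:omega}). We reprove that description as well.

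\begin{thm}[\cite{Chou}]
\label{t:top}
If $z$ is a fixed-point-free involution and $w=\omega(z)^{-1}$, then
\[
\widehat{\fG}^{\mathrm{FPF}}_z=(-1)^{\ell(w)-\lf(z)}\,\widehat{\fG}_w.
\]
\end{thm}

The regularity follows from Theorem~\ref{t:degree} alone.

\begin{cor}[\cite{Chou}]
\label{c:reg}
The variety $X^{\mathrm{SS}}_z$ has regularity $\sraj(z)-\lf(z)$.
\end{cor}

The only earlier proof of Theorem~\ref{t:degree} that we know is the one in~\cite{Chou}. It expands $\fpfG_z$ over Hecke atoms, generates all the atoms by an insertion algorithm, follows increasing subsequences through the insertion to find the optimal atom, and applies the degree formula of~\cite{PSW}. We replace these steps by the following recurrence. Let $\Df(z)$ be the set of $i$ with $z(i)>z(i+1)$ and $z(i)\neq i+1$, and let $\majf(z)$ be the sum of its elements.

\begin{thm}
\label{t:recurrence}
The function $F(z)=\deg\fpfG_z$ satisfies
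\begin{equation}
\label{e:recurrence}
F(z)=\max\bigl(\{\majf(z)\}\cup\{F(s_izs_i):i\in\Df(z)\}\bigr).
\end{equation}
\end{thm}

The main point is this. If the degree drops at every descent, then the top component of $\fpfG_z$, divided by a monomial of degree $\majf(z)$, is symmetric in $x_1,\dots,x_n$. The quotient does not involve $x_n$, so it is constant.

Section~\ref{s:background} collects the published results that we use; no result of~\cite{Chou} is assumed. Section~\ref{s:recurrence} proves Theorem~\ref{t:recurrence}. Section~\ref{s:sraj} solves the recurrence and proves Theorem~\ref{t:degree} and Corollary~\ref{c:reg}. Section~\ref{s:atom}, which is not needed for those results, proves Theorem~\ref{t:top}.

\section*{Acknowledgements}

Theorem~\ref{t:recurrence} is modeled on the formula of~\cite{PSW} expressing $\deg\fG_w$ as the largest major index below $w$ in right weak order. Two ideas also come from that paper: bounding the degree below by that of a layered permutation (Lemma~\ref{l:lower}), and sorting lengths of increasing subsequences by going down in weak order (Lemma~\ref{l:swap}). The bookkeeping in Lemma~\ref{l:snow} is that of the first row of Schensted insertion~\cite{Sch}. It was applied to snow diagrams by Pan and Yu~\cite{PY}, and it appears in~\cite[\S5]{Chou} in the language of drop sets. Lemmas~\ref{l:cycles} and~\ref{l:pointwise} have counterparts in~\cite[\S4]{Chou}, where they concern $\omega(z)$ and are proved by insertion.

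\section{Background}
\label{s:background}

\subsection*{Permutations}
Throughout, $n=2m$, $[n]=\{1,\dots,n\}$, and $s_i=(i,i+1)$. A permutation $w\in S_n$ has length $\ell(w)$ and descent set $\Des(w)=\{i:w(i)>w(i+1)\}$. Inequalities between functions on $[n]$ are meant pointwise.

Let $\ifpf_n\subseteq S_n$ consist of the fixed-point-free involutions. We write $z\in\ifpf_n$ as $(b_1,c_1)\cdots(b_m,c_m)$ with $b_i<c_i$ and $b_1<\dots<b_m$, and we call the $b_i$ \emph{openers} and the $c_i$ \emph{closers}. Put $\lf(z)=(\ell(z)-m)/2$ and
\[
E_i=\{b_j,c_j:j>i\}\qquad(0\le i\le m).
\]
If $i\in\Df(z)$, then $z(i),z(i+1)\notin\{i,i+1\}$ and $\ell(s_izs_i)=\ell(z)-2$. In particular, \eqref{e:recurrence} has a unique solution on $\ifpf_n$, by induction on length.

\subsection*{Grothendieck polynomials}
On $\ZZ[x_1,\dots,x_n]$, set $\partial_if=(f-s_if)/(x_i-x_{i+1})$ and $\overline\partial_if=\partial_i((1-x_{i+1})f)$. The polynomial $\overline\partial_if$ is $s_i$-invariant and has degree at most $\deg f$. The \emph{Grothendieck polynomials}~\cite{LS} are determined by $\fG_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and $\overline\partial_i\fG_w=\fG_{ws_i}$ for $i\in\Des(w)$. Thus $\fG_w$ is $s_i$-invariant when $i\notin\Des(w)$.

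A \emph{pipe dream} is a set $P$ of cells $(i,j)\in\ZZ_{>0}^2$ with $i+j\le n$. Give $(i,j)$ the label $s_{i+j-1}$, and let $\delta(P)$ be the Demazure product of the labels in $P$, read right to left along rows, top row first. Then~\cite{FK,KM}
\begin{equation}
\label{e:pipe}
\fG_w=\sum_{\delta(P)=w}(-1)^{|P|-\ell(w)}\prod_{(i,j)\in P}x_i.
\end{equation}
So $\deg\fG_w$ is the largest size of a pipe dream for $w$. Transposing $P$ inverts $\delta(P)$, whence $\deg\fG_w=\deg\fG_{w^{-1}}$.

\subsection*{Symplectic Grothendieck polynomials}
The polynomials $\fpfG_z$ for $z\in\ifpf_n$ are determined~\cite{WY,MP20} by $\fpfG_{n\cdots21}=\prod_{1\le i<j\le n-i}(x_i+x_j-x_ix_j)$ and
\begin{equation}
\label{e:dd}
\overline\partial_i\fpfG_z=\fpfG_{s_izs_i}\qquad\text{for }i\in\Df(z).
\end{equation}

Put $z*s_i=s_izs_i$ if $z(i)<z(i+1)$, put $z*s_i=z$ if $i\in\Df(z)$, and leave $z*s_i$ undefined if $z(i)=i+1$. Acting by the letters of a reduced word of $w$ from left to right gives $z*w$. Neither the result nor its existence depends on the word; see~\cite[\S1.3]{Mar}. With $\Theta=(1,2)(3,4)\cdots(n-1,n)$, the \emph{Hecke atoms} of $z$ form the nonempty set $\B(z)=\{w\in S_n:\Theta*w=z\}$.

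\begin{thm}[{\cite[Theorem~3.12]{MP20}}]
\label{t:expansion}
For $z\in\ifpf_n$, we have
\[
\fpfG_z=\sum_{w\in\B(z)}(-1)^{\ell(w)-\lf(z)}\fG_w.
\]
\end{thm}

By~\eqref{e:pipe}, every term of degree $d$ in every summand has sign $(-1)^{d-\lf(z)}$. Nothing cancels, so
\begin{equation}
\label{e:max}
\deg\fpfG_z=\max_{w\in\B(z)}\deg\fG_w.
\end{equation}
We record two known consequences of the definition of $\B(z)$; compare~\cite[\S3.3]{MS}.

\begin{lem}
\label{l:atoms}
Let $w\in\B(z)$.
\begin{itemize}
\item[(a)] If $i\in\Des(w)$, then $i\in\Df(z)$ and $ws_i\in\B(z)\cup\B(s_izs_i)$.
\item[(b)] If $w$ has maximal length in $\B(z)$, then $\Des(w)=\Df(z)$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), we have $z=y*s_i$ for $y=\Theta*(ws_i)$. Both cases in the definition of $y*s_i$ give $i\in\Df(z)$, with $y=s_izs_i$ or $y=z$. In (b), any $i\in\Df(z)\setminus\Des(w)$ would give the longer Hecke atom $ws_i$.
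\end{proof}

The next two results are used only in Section~\ref{s:atom}. Let $\lambda_w(r)$ be the greatest length of an increasing subsequence of $w$ starting in position $r$. This is also the greatest length of an increasing subsequence of $w^{-1}$ starting with the letter $r$.

\begin{thm}[{\cite[Theorem~1.1]{PSW}}]
\label{t:psw}
For $w\in S_n$, we have $\deg\fG_w=\binom{n+1}2-\sum_{r=1}^n\lambda_w(r)$.
\end{thm}

\begin{prop}[{\cite[\S2.1]{Mar}, \cite[Proposition~3.15]{MP20}}]
\label{p:moves}
If $w\in\B(z)$, then the one-line notation of $w^{-1}$ can be reached from $b_1c_1\cdots b_mc_m$ by moves
\[
ADBC\longleftrightarrow BCAD\longleftrightarrow BDAC\qquad(A<B<C<D),
\]
each applied to four consecutive letters beginning in an odd position.
\end{prop}

\subsection*{Skew-symmetric matrix Schubert varieties}
The variety $X^{\mathrm{SS}}_z$ consists of the skew-symmetric complex $n\times n$ matrices in which each upper-left submatrix has rank at most that of the corresponding submatrix of $z$. By~\cite{MP22}, it is Cohen--Macaulay of codimension $\lf(z)$, and its $K$-polynomial is $\fpfG_z(1-a_1,\dots,1-a_n)$ when the $(i,j)$ entry has weight $a_ia_j$. If $K_z(t)$ denotes its $K$-polynomial in the standard grading, then
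\begin{equation}
\label{e:reg}
K_z(t^2)=\fpfG_z(1-t,\dots,1-t)\qquad\text{and}\qquad\reg(X^{\mathrm{SS}}_z)=\deg K_z-\lf(z).
\end{equation}
The first identity comes from setting every $a_i=t$. The second is the usual formula for the regularity of a Cohen--Macaulay ring~\cite[Lemma~2.2]{PSW}.

\section{A recurrence for the degree}
\label{s:recurrence}

This section proves Theorem~\ref{t:recurrence}. The upper bound comes from a statement about arbitrary polynomials that do not involve the last variable.

\begin{lem}
\label{l:key}
Let $f\in\ZZ[x_1,\dots,x_{n-1}]$ be nonzero and let $J\subseteq[n-1]$. Suppose that $\deg\overline\partial_if<\deg f$ for $i\in J$, and that $s_if=f$ for $i\in[n-1]\setminus J$. Then $\deg f=\sum_{j\in J}j$.
\end{lem}

\begin{proof}
Let $M=\prod_{j\in J}x_1x_2\cdots x_j$. For $i\notin J$, both $\widehat f$ and $M$ are $s_i$-invariant. For $i\in J$, the component of $\overline\partial_if$ in degree $\deg f$ is $-\partial_i(x_{i+1}\widehat f\,)$, and it vanishes. So $x_{i+1}\widehat f$ is $s_i$-invariant, as is $x_{i+1}M$. Hence the rational function $\widehat f/M$ is symmetric in $x_1,\dots,x_n$. Since it does not involve $x_n$, it is constant.
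\end{proof}

\begin{lem}
\label{l:lower}
For $z\in\ifpf_n$, we have $\deg\fpfG_z\ge\majf(z)$.
\end{lem}

\begin{proof}
Let $J=\Df(z)$, and let $v$ be the longest element of the subgroup $\langle s_j:j\in J\rangle$. Let $P$ be the set of all cells labeled $s_j$ for some $j\in J$, so that $|P|=\majf(z)$. Since $P$ contains a pipe dream for $v$, and $\delta(P)$ lies in the subgroup, we have $\delta(P)=v$.

By Lemma~\ref{l:atoms}(b), some $w\in\B(z)$ has $\Des(w)=J$. Then $w^{-1}$ has a reduced word beginning with one for $v$, so $\fG_v$ is obtained from $\fG_{w^{-1}}$ by applying operators $\overline\partial_i$. By~\eqref{e:max},
\[
\deg\fpfG_z\ge\deg\fG_w=\deg\fG_{w^{-1}}\ge\deg\fG_v\ge|P|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:recurrence}]
Lemma~\ref{l:lower} and~\eqref{e:dd} show that $\deg\fpfG_z$ is at least the maximum in~\eqref{e:recurrence}. By Theorem~\ref{t:expansion} and Lemma~\ref{l:atoms}(a), the polynomial $\fpfG_z$ is $s_i$-invariant for $i\notin\Df(z)$, and by~\eqref{e:pipe} it does not involve $x_n$. So if $\deg\fpfG_z>\deg\fpfG_{s_izs_i}$ for every $i\in\Df(z)$, then $\deg\fpfG_z=\majf(z)$ by Lemma~\ref{l:key}.
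\end{proof}

\section{Paths and the symplectic Rajchgot index}
\label{s:sraj}

We now solve~\eqref{e:recurrence} and compare the solution with $\sraj$. The solution is given by increasing subsequences of $z$ that may also step from an opener to its own closer.

\begin{defn}
The \emph{graph} of $z\in\ifpf_n$ has vertex set $[n]$, with an edge $r\to t$ when $r<t$ and either $z(r)<z(t)$ or $z(r)=t$. Let $\Lambda_z(r)$ be the greatest number of vertices on a directed path starting at $r$, and put
\[
R(z)=\binom{n+1}2-\sum_{r=1}^n\Lambda_z(r).
\]
\end{defn}

Note that $i\in\Df(z)$ exactly when $i\to i+1$ is not an edge.

\begin{lem}
\label{l:cycles}
Let $\rho_i=\max(\{0\}\cup\{\Lambda_z(t):t\in E_i,\ t>c_i\})$. Then $\Lambda_z(c_i)=\rho_i+1$ and $\Lambda_z(b_i)=\rho_i+2$.
\end{lem}

\begin{proof}
We have $c_i\to t$ exactly when $t\in E_i$ and $t>c_i$, which gives the first formula. For the second, use downward induction on $i$. If $b_i\to t$ and $t\ne c_i$, then $t>b_i$ and $z(t)>c_i$. So $t\in E_i$ and $c_i\to z(t)$, and by induction $\Lambda_z(t)\le\Lambda_z(z(t))+1\le\Lambda_z(c_i)$. Thus some longest path from $b_i$ begins with $b_i\to c_i$.
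\end{proof}

\begin{lem}
\label{l:swap}
Let $i\in\Df(z)$ and $y=s_izs_i$. Then $\Lambda_y\circ s_i\ge\Lambda_z$, with equality if $\Lambda_z(i)<\Lambda_z(i+1)$.
\end{lem}

\begin{proof}
Exchange the names of the vertices $i$ and $i+1$ in the graph of $y$. Since $s_i$ reverses the order of no pair other than $\{i,i+1\}$, the result is the graph of $z$ with two extra edges,
\[
i+1\to i\qquad\text{and}\qquad z(i+1)\to z(i).
\]
This gives the inequality.

Suppose that $\Lambda_z(i)<\Lambda_z(i+1)$. By Lemma~\ref{l:cycles}, the difference $\Lambda_z(z(r))-\Lambda_z(r)$ is $1$ for a closer $r$ and $-1$ for an opener. If $i$ is a closer, then so is $i+1$, because $z(i+1)<z(i)$. Hence $\Lambda_z(z(i))<\Lambda_z(z(i+1))$ in all cases. So the positive function $\Lambda_z$ strictly decreases along every edge of the larger graph, and no path from $r$ in that graph has more than $\Lambda_z(r)$ vertices.
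\end{proof}

\begin{lem}
\label{l:ascents}
Let $A_z(r)=1+|\{i:r\le i<n,\ i\notin\Df(z)\}|$. Then $\Lambda_z\le A_z$, with equality if $\Lambda_z$ is weakly decreasing.
\end{lem}

\begin{proof}
For the inequality, it suffices to find, for each edge $r\to t$, some $i\notin\Df(z)$ with $r\le i<t$. This is clear unless $z(r)>z(r+1)>\dots>z(t)$. In that case $z(r)=t$, so $z$ reverses the interval from $r$ to $t$. Having no fixed point, it exchanges the two middle elements $i$ and $i+1$, and then $i\notin\Df(z)$.

The function $\Lambda_z$ drops at every $i\notin\Df(z)$. If it never rises, then $\Lambda_z\ge A_z$.
\end{proof}

\begin{prop}
\label{p:paths}
For $z\in\ifpf_n$, we have $\deg\fpfG_z=R(z)$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:recurrence}, it is enough to check that $R$ satisfies~\eqref{e:recurrence}. The number $n+1-r-A_z(r)$ counts the $i\in\Df(z)$ with $i\ge r$, so $\binom{n+1}2-\sum_rA_z(r)=\majf(z)$. Lemmas~\ref{l:swap} and~\ref{l:ascents} therefore give $R(z)\ge R(s_izs_i)$ for $i\in\Df(z)$, and $R(z)\ge\majf(z)$. If $\Lambda_z$ is weakly decreasing, then $R(z)=\majf(z)$. Otherwise $\Lambda_z(i)<\Lambda_z(i+1)$ for some $i$. Then $i\in\Df(z)$ and $R(z)=R(s_izs_i)$.
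\end{proof}

It remains to recognize $R(z)$ as twice Chou's statistic, whose definition we now recall.

\begin{defn}[{\cite[\S3 and \S5]{Chou}}]
\label{d:snow}
The \emph{match diagram} of $z$ consists of the cells $(i,r)$ with $i\in[m]$, $r\in E_i$, and $r<c_i$. Visit the rows in the order $i=m,\dots,1$, calling a cell of the diagram in row $i$ \emph{free} if its column has no cloud yet. Put a \emph{dark cloud} on the rightmost free cell, if there is one. If there are two or more, also put an \emph{invisible dark cloud} at $(i,b_i)$. The \emph{snow diagram} is the match diagram together with all cells $(j,r)$ such that some $(i,r)$ with $1\le j\le i$ holds a cloud of either kind. The \emph{symplectic Rajchgot index} $\sraj(z)$ counts its cells, omitting the invisible dark clouds.
\end{defn}

\begin{lem}
\label{l:snow}
Row $i$ of the snow diagram contributes $2(m-i)-\rho_i$ to $\sraj(z)$.
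\end{lem}

\begin{proof}
The clouds in rows $i+1,\dots,m$ lie in columns belonging to $E_i$. Let $U_i=\{e_1>\dots>e_p\}$ consist of the other columns in $E_i$. We claim that $\Lambda_z(E_i)=[p]$, and that $e_k$ is the largest element of $E_i$ at which $\Lambda_z$ takes the value $k$. The claim implies that exactly $\rho_i$ elements of $U_i$ exceed $c_i$. The lemma follows, because the counted cells of row $i$ occupy all the $2(m-i)$ columns in $E_i$ except these.

The claim is trivial for $i=m$. Assume it for $i$, and write $\rho=\rho_i$. The free cells of row $i$ lie in columns $e_{\rho+1},\dots,e_p$, so
\[
U_{i-1}=\begin{cases}
\{e_1>\dots>e_\rho>c_i>e_{\rho+2}>\dots>e_p\}&\text{if }p\ge\rho+2,\\
\{e_1>\dots>e_\rho>c_i>b_i\}&\text{if }p\le\rho+1.
\end{cases}
\]
By Lemma~\ref{l:cycles}, $c_i$ is the largest element of $E_{i-1}$ with value $\rho+1$. The element $b_i=\min E_{i-1}$ has value $\rho+2$, so it is the largest with that value exactly when $p\le\rho+1$. This is the claim for $i-1$.
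\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:degree}]
By Proposition~\ref{p:paths} and Lemmas~\ref{l:cycles} and~\ref{l:snow},
\[
\deg\fpfG_z=m(2m+1)-\sum_{i=1}^m(2\rho_i+3)=2\sum_{i=1}^m\bigl(2(m-i)-\rho_i\bigr)=2\cdot\sraj(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:reg}]
We argue as in~\cite{Chou}. The top-degree terms of $\fpfG_z$ share a sign, so they do not cancel in~\eqref{e:reg}. Thus $\deg K_z=\frac12\deg\fpfG_z=\sraj(z)$.
\end{proof}

\begin{exa}
\label{x:running}
Take $z=(1,5)(2,3)(4,8)(6,7)$, the running example of~\cite{Chou}. Here $\Lambda_z=(4,4,3,2,3,2,1,1)$, so $R(z)=36-20=16$. The only rise of $\Lambda_z$ is at $i=4$, and $s_4zs_4=43218765$ has $\majf(s_4zs_4)=1+3+5+7=16$. We have $(\rho_1,\dots,\rho_4)=(2,2,0,0)$, so $\sraj(z)=4+2+2+0=8$.
\end{exa}

\begin{rem}
The proof of Proposition~\ref{p:paths} also proves Theorem~\ref{t:psw}. Replace $\fpfG_z$, $\Df(z)$, $s_izs_i$, and $\B(z)$ by $\fG_w$, $\Des(w)$, $ws_i$, and $\{w\}$, and let $r\to t$ mean that $r<t$ and $w(r)<w(t)$. The only extra edge in Lemma~\ref{l:swap} is then $i+1\to i$, so Lemma~\ref{l:cycles} is not needed.
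\end{rem}

\section{The Hecke atom of highest degree}
\label{s:atom}

In this section we prove Theorem~\ref{t:top}. We show that exactly one Hecke atom attains the maximum in~\eqref{e:max}, and that it is found by sorting.

\begin{defn}
List the openers of $z$ as $p_1,\dots,p_m$ and the closers as $q_1,\dots,q_m$, each in decreasing lexicographic order of $(\Lambda_z(r),r)$. Let $\Omega(z)$ be the permutation with one-line notation $p_1q_1\cdots p_mq_m$.
\end{defn}

In Example~\ref{x:running}, the two lists are $2,1,6,4$ and $5,3,8,7$, so $\Omega(z)=25136847$.

\begin{lem}
\label{l:descent}
If $i\in\Df(z)$, then $\Lambda_z(i)\le\Lambda_z(i+1)$.
\end{lem}

\begin{proof}
If $i$ is a closer, then $i\to t$ implies $i+1\to t$. If $i$ and $i+1$ are openers, then $z(i)\to t$ implies $z(i+1)\to t$, so $\Lambda_z(z(i))\le\Lambda_z(z(i+1))$ and Lemma~\ref{l:cycles} applies. If $i$ is an opener and $i+1$ is a closer, then $z(i+1)<i<i+1<z(i)$. So $i+1\to z(i)$, and $\Lambda_z(i+1)\ge\Lambda_z(z(i))+1=\Lambda_z(i)$.
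\end{proof}

\begin{lem}
\label{l:pointwise}
If $w\in\B(z)$, then $\lambda_w\ge\Lambda_z$.
\end{lem}

\begin{proof}
We use induction on $\ell(w)$, for all $z$ at once. The function $\lambda_w$ drops at every $i\notin\Des(w)$, hence at every $i\notin\Df(z)$ by Lemma~\ref{l:atoms}(a). If it never rises, then $\lambda_w\ge A_z\ge\Lambda_z$ by Lemma~\ref{l:ascents}.

Otherwise, choose $i$ with $\lambda_w(i)<\lambda_w(i+1)$. Then $i\in\Des(w)$; put $v=ws_i$. The only increasing pair of letters in $v$ that is not increasing in $w$ is $w(i+1),w(i)$. So the labeling $w(r)\mapsto\lambda_w(r)$ strictly decreases along every increasing subsequence of $v$, which gives $\lambda_w\ge\lambda_v\circ s_i$. By Lemma~\ref{l:atoms}(a), we have $i\in\Df(z)$, and there are two cases.

If $v\in\B(s_izs_i)$, then $\lambda_w\ge\Lambda_{s_izs_i}\circ s_i\ge\Lambda_z$ by induction and Lemma~\ref{l:swap}. If $v\in\B(z)$, then $\lambda_w\ge\Lambda_z\circ s_i$ by induction. This settles all positions except $i$ and $i+1$, where Lemma~\ref{l:descent} gives
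\[
\lambda_w(i+1)>\lambda_w(i)\ge\Lambda_z(i+1)\ge\Lambda_z(i).\qedhere
\]
\end{proof}

\begin{prop}
\label{p:unique}
Exactly one $w\in\B(z)$ has $\deg\fG_w=\deg\fpfG_z$. It satisfies $\lambda_w=\Lambda_z$ and $w^{-1}=\Omega(z)$.
\end{prop}

\begin{proof}
By~\eqref{e:max}, such a $w$ exists. Theorem~\ref{t:psw} and Proposition~\ref{p:paths} show that $\lambda_w$ and $\Lambda_z$ have the same sum, so they are equal by Lemma~\ref{l:pointwise}. Consequently
\begin{equation}
\label{e:order}
\Lambda_z(r)>\Lambda_z(t)\quad\text{whenever $r<t$ and $r$ precedes $t$ in $w^{-1}$.}
\end{equation}

Write $w^{-1}=p_1q_1\cdots p_mq_m$. The $p_j$ are the openers, the $q_j$ are the closers, and $p_j<q_k$ for $j\le k$. Indeed, these properties hold for $b_1c_1\cdots b_mc_m$ and are preserved by the moves of Proposition~\ref{p:moves}. By~\eqref{e:order}, we get $\Lambda_z(p_j)\ge\Lambda_z(q_k)+1$ for $j\le k$. Lemma~\ref{l:cycles} gives $\sum_j\Lambda_z(p_j)=\sum_j\Lambda_z(q_j)+m$, so equality holds whenever $j=k$. Hence
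\[
\Lambda_z(q_j)+1=\Lambda_z(p_j)\ge\Lambda_z(q_{j+1})+1=\Lambda_z(p_{j+1}).
\]
Thus $\Lambda_z$ weakly decreases along both lists. By~\eqref{e:order}, letters with the same value of $\Lambda_z$ appear in decreasing order. So $w^{-1}=\Omega(z)$.
\end{proof}

Finally, we check that $\Omega(z)$ is Chou's permutation, which is written $\omega(\mathrm{code}(z))$ in~\cite{Chou}.

\begin{defn}[{\cite[\S4]{Chou}}]
\label{d:omega}
For $m=0$, the word $\omega(z)$ is empty. For $m>0$, let $y\in\ifpf_{n-2}$ be the restriction of $z$ to $E_1=[n]\setminus\{1,c_1\}$, where $E_1$ is identified with $[n-2]$ in increasing order. Regard $\omega(y)$ as a word $u$ on $E_1$, cut into consecutive pairs. The \emph{level} of a pair is the greatest length of an increasing subsequence of $u$ starting with its first letter. Let $H-2$ be the greatest length of an increasing subsequence of $u$ whose letters all exceed $c_1$. To form $\omega(z)$, place $(1,c_1)$ in front of $u$, and move the pair containing $1$ to the right by
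\[
(1,D)(B,C)\longmapsto\begin{cases}
(B,C)(1,D)&\text{if $(B,C)$ has level greater than $H$,}\\
(B,D)(1,C)&\text{if $(B,C)$ has level $H$,}
\end{cases}
\]
until it meets a pair of level less than $H$ or the end of the word.
\end{defn}

\begin{lem}
\label{l:same}
For $z\in\ifpf_n$, we have $\omega(z)=\Omega(z)$.
\end{lem}

\begin{proof}
By induction on $m$, we may assume $u=\Omega(y)$. Lemma~\ref{l:cycles} shows that $\Lambda_y$ is the restriction of $\Lambda_z$ to $E_1$. So by Proposition~\ref{p:unique} for $y$, the longest increasing subsequence of $u$ starting with a letter $r$ has length $\Lambda_z(r)$. A pair $(B,C)$ of $u$ therefore has level $\Lambda_z(B)=\Lambda_z(C)+1$, and $H=\rho_1+2=\Lambda_z(1)=\Lambda_z(c_1)+1$.

The moves keep the old openers in order and the old closers in order. They put $1$ directly after the openers of value at least $H$ in the first list, and $c_1$ directly after the closers of value greater than $H-1$ in the second. These are their places in $\Omega(z)$, since $1$ is the smallest letter of value $H$ and $c_1$ is the largest letter of value $H-1$.
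\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}]
By Proposition~\ref{p:unique} and Lemma~\ref{l:same}, the only summand of top degree in Theorem~\ref{t:expansion} is the one indexed by $w=\omega(z)^{-1}$.
\end{proof}

\end{document}
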